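\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\1}{{\bf 1}}
\newcommand{\Aut}{\mathop{\rm Aut}}
\newcommand{\tr}{\mathop{\rm tr}\nolimits}
\newcommand{\ch}{\mathop{\rm ch}}
\newcommand{\sm}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\newcommand{\pr}{\par\vspace{3mm}\noindent{\bf [Proof]}\qquad}
\newcommand{\prend}{\begin{flushright}{\bf Q.E.D.}\end{flushright}}
\newtheorem{lmm}{Lemma}[section]
\newtheorem{cry}{Corollary}[section]
\numberwithin{equation}{section}

\begin{document}
\title{Two 3-state Potts models and a theorem of Sakuma type\\ for automorphisms of order 3}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A 3-state Potts model in a vertex operator algebra (VOA) $V$ gives an automorphism of order 3. Let $V$ be holomorphic with $V_1=0$, of any central charge. We prove that if $g$, $k$ and $gk$ are such automorphisms, then the order of $g^{-1}k$ divides 36 or 63. In particular, if $g$ acts without fixed points on a finite group of automorphisms, then the elements of that group have order 1, 2, 4 or 7, and all these orders occur for the moonshine VOA. We also prove an inequality for arbitrary pairs. The proofs use four-point functions of twist fields.
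\end{abstract}

\section{Introduction}
Miyamoto attached an involution to each Ising model $L(\frac12,0)$ in a VOA \cite{M1}, and an automorphism $\tau_W$ with $\tau_W^3=1$ to each sub VOA
$$W\cong L(\tfrac45,0)\oplus L(\tfrac45,3)$$
\cite{M2}. On the moonshine VOA $V^\natural$ they give the classes 2A and 3A of the monster. His involutions obey a strong universal law. After the study of the $S_3$ case in \cite{M3}, Sakuma \cite{S} proved that the product of two of them has order at most 6, provided that $V_1=0$ and the invariant form is positive definite. Thus the 6-transposition property of the monster is a property of Ising models.

The purpose of this paper is to find such laws for $\tau_W$. Inner products between the Virasoro elements of two Potts models have been calculated in several Majorana algebras, see for example \cite{IPSS,IS}. In those calculations the Potts models are built from Ising models. We know of no earlier explicit restriction which follows from the presence of the Potts models alone.

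Throughout this paper, $V$ is a simple, rational, $C_2$-cofinite, holomorphic VOA of CFT type with $V_1=0$. Its central charge is arbitrary, and no positivity of the invariant form is assumed. We call $\tau_W$ and $\tau_W^{-1}$ {\it Potts automorphisms}. We will see that they have order exactly 3 and generate a finite group.

A short list of all pairs cannot be expected. Indeed, the monster has at least $|{\bf M}|/|3.Fi_{24}'|^2>50000$ orbits on pairs of 3A elements. Two involutions always generate a quotient of a Euclidean group, the infinite dihedral group. The counterpart for order 3 is the Euclidean triangle group $\langle g,k\mid g^3=k^3=(gk)^3=1\rangle$, in which $g^{-1}k$ is a translation of infinite order. Our main result is:\\

\noindent{\bf Theorem A}\qquad
{\it Assume that $g$, $k$ and $gk$ are Potts automorphisms of $V$. Then the order of $g^{-1}k$ divides $36$ or $63$.

In particular, if a Potts automorphism normalizes a finite subgroup $K$ of $\Aut(V)$ and fixes no nontrivial element of $K$, then every element of $K$ has order $1$, $2$, $4$ or $7$. All these orders occur for $V=V^\natural$.}\\

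For $x\in\Aut(V)$ of finite order, let $V(x)$ be the irreducible $x$-twisted module and $h(x)$ its lowest weight. The proof also gives the inner product of the Virasoro elements $v_g$, $v_k$ of the two Potts models in the two smallest Frobenius cases. Here $(v_g,v_g)=\frac25$.

\begin{center}
{Table A}
\end{center}
$$\renewcommand{\arraystretch}{1.3}
\begin{array}{|c||c|c|c|c|}
\hline
\langle g,k\rangle&A_4&A_4&7{:}3&7{:}3\\ \hline
h(g^{-1}k)&\frac12&\geq1&\frac67&\geq1\\ \hline
(v_g,v_k)&\frac{34}{405}&\frac{14}{675}&\frac1{27}&\frac{26}{2025}\\ \hline
\end{array}$$
Multiplied by 4, the first three entries are the values $\frac{136}{405}$, $\frac{56}{675}$, $\frac4{27}$ known for 3A-axes \cite{IPSS,IS}. This is an independent check on the method.

For arbitrary pairs we have a restriction of a different kind. On quadruples with $x_1x_2x_3x_4=1$, taken up to simultaneous conjugation, consider the two {\it moves}
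\begin{equation}\label{moves}
\mbox{conjugate }x_1,x_2\mbox{ by }x_1x_2,\qquad \mbox{conjugate }x_2,x_3\mbox{ by }x_2x_3.
\end{equation}
Let ${\cal O}(g,k)$ be the orbit of $(g,g^{-1},k,k^{-1})$. Braid orbits of this kind were studied by Norton for 2A elements of the monster \cite{N2}.\\

\noindent{\bf Theorem B}\qquad
{\it If $g,k\in\Aut(V)$ generate a finite group, then the mean of
$$h(x_1x_2)+h(x_2x_3)+h(x_1x_3)$$
over ${\cal O}(g,k)$ is at most $2h(g)+2h(k)$. If $g$ and $k$ are any two Potts automorphisms, then the mean of the reciprocal orders of these three products is at least $\frac19$.}\\

For two Ising models the same inequality gives exactly Sakuma's bound 6, see the remark in \S5. We do not classify arbitrary pairs of Potts models, and we do not claim that the powers of 3 in Theorem A are best possible.

Let us explain the idea. A Potts automorphism has a twist field of weight $\frac23$. The four-point function of such fields is a multivalued function on the sphere, and Theorem B expresses the fact that its number of zeros is nonnegative. In the situation of Theorem A it becomes a modular function with at most simple poles at the cusps. This resembles the McKay--Thompson series, although the central charge is not 24. The condition $V_1=0$ also prescribes constant terms at the cusps, and for most orders no such function exists. The use of light twisted modules to control the poles of a modular function goes back to Tuite \cite{T}.

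\section{Preliminary results and a VOA constructed from a twisted module}
We write $q=e^{2\pi i\tau}$, $\zeta=e^{2\pi i/3}$, and $\omega$ for the Virasoro element of $V$. The weights of $V(x)$ are unchanged when $x$ is conjugated or inverted. By \cite{DLM} and \cite[\S5]{EMS}, for $u\in V^x$ of degree $p$ in Zhu's grading,
\begin{equation}\label{mod}
\left(\tr_V o(u)\,x\,q^{L_0-c_V/24}\right)(-1/\tau)=\tau^p\tr_{V(x)}o(u)\,q^{L_0-c_V/24}.
\end{equation}
The first lemma is the positivity condition of \cite{Mo} for holomorphic VOAs. We need it in order to quote orbifold theory.

\begin{lmm}
If $x\neq1$ has finite order $N$, then $h(x)>0$.
\end{lmm}

\pr
Let $V^j$ be the eigenspace of $x$ for $e^{2\pi ij/N}$, and let $\chi_j$ be its character at $\tau=i/y$. By (\ref{mod}),
$$\sum_j e^{2\pi ij/N}\chi_j\Big/\sum_j\chi_j=\ch V(x)(iy)\big/\ch V(iy).$$
If $h(x)\leq0$, the right side has lower limit at least 1 as $y\to\infty$. Hence $\chi_j/\chi_0\to0$ for $j\neq0$.

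Take lowest weight vectors $a\in V^1$ and $b\in V^{-1}$ with $a_rb=\1$, where $r=2\,{\rm wt}(a)-1$. The commutator formula gives
$$\sum_{i=0}^r(-1)^{r-i}\binom ri[a_i,b_{r-1-i}]={\rm id}.$$
So the weight $n$ space of $V^0$ is spanned by the images of boundedly many weight spaces of $V^{\pm1}$, whose weights differ from $n$ by at most $r$. Therefore $\chi_0/(\chi_1+\chi_{-1})$ is bounded, a contradiction.
\prend

We recall the following from \cite[\S3--5]{EMS}. The irreducible $V^x$-modules $X_\delta$ are simple currents, indexed by an abelian group $D$ of order $N^2$. Their weights modulo $\Z$ define a nondegenerate quadratic form $Q$ on $D$, with bilinear form $B$. The eigenspaces of $x$ in $V$ form an isotropic subgroup $H$ of order $N$. The cosets of $H$ correspond to the modules $V(x^i)$, and $D/H\cong\Z_N$. All weights of $V(x)$ lie in $h(x)+\frac1N\Z$. We set
$$\nu(x)=Nh(x)\in\tfrac1N\Z/\Z,$$
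and denote the order of $\nu(x)$ by $m(x)$.

The device in the next proof, adding a free boson to obtain $sl_2$, is taken from \cite{PPV}. See also \cite{Vo}.

\begin{lmm}\label{light}
Let $x\neq1$ have order $N$.\\
(1) If $V(x)$ has a weight $h<1$, then $h=1-\frac1{Nm(x)}$. In particular $h(x)\geq1-\frac1N$.\\
(2) If $h(x)<1$ and $m(x)=1$, then $V(y)_1=0$ for every generator $y$ of $\langle x\rangle$.\\
(3) If $N=m(x)=2$, then $h(x)>1$.
\end{lmm}

\pr
Let $X_\gamma\subseteq V(x)$ have lowest weight $h<1$. Take a vector $\lambda$ of norm $2(1-h)$. For a sufficiently divisible integer $r$, the lattice $L=\Z r\lambda$ is even, $\lambda\in L^*$, and $(\gamma,\lambda)$ generates an isotropic subgroup of $D\times L^*/L$ of order $r$. By \cite[Theorem 4.2]{EMS},
$$E=\bigoplus_{j\in\Z}X_{j\gamma}\otimes M(1,j\lambda)$$
is a simple, self-dual, rational, $C_2$-cofinite VOA of CFT type. Here $M(1,\mu)$ is the Fock space of charge $\mu$.

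The Lie algebra $E_1$ is reductive \cite{DM1}. Since $V_1=0$, the centralizer of $\lambda$ in $E_1$ is $\C\lambda$, and $E_1$ contains a vector of charge $\lambda$. Hence $E_1\cong sl_2$ with roots $\pm\lambda$. Its level $\ell=1/(1-h)$ is a positive integer \cite{DM2}, and its coroot is $\ell\lambda$.

For each $\delta\in D$ there is a $\mu\in L^*$ with $B(\delta,\gamma)+(\mu,\lambda)\in\Z$. Then
$$\bigoplus_jX_{\delta+j\gamma}\otimes M(1,\mu+j\lambda)$$
is an $E$-module. The coroot has integral eigenvalues on it, so $\ell B(\delta,\gamma)=0$ for all $\delta$. Hence $\ell\gamma=0$ and $N\mid\ell$. Now $\nu(x)=-N/\ell$ has order $\ell/N$, which proves (1).

The Weyl reflection interchanges the charges $\mu$ and $-\mu=\mu-\ell(\mu,\lambda)\lambda$. Therefore
\begin{equation}\label{weyl}
\ch X_\delta=\ch X_{\delta+\ell B(\delta,\gamma)\gamma}.
\end{equation}
Let $\ell=N$, so that $Q(\gamma)=-1/N$. Let $X_\delta\subseteq V(x^i)$ have integral weights, where $(i,N)=1$, and write $\delta=i\gamma+\eta$ with $\eta\in H$. From $Q(\delta)=0$ we get $B(\gamma,\eta)=i/N$, and so $B(\delta,\gamma)=-i/N$. By (\ref{weyl}), $X_\delta$ has the character of $X_\eta\subseteq V$. This proves (2).

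In (3) the weights of $V(x)$ lie in $\frac14+\frac12\Z$. Suppose that $h(x)<1$, so $\ell=4$. For a root vector $a$ of charge $\lambda$, the vector $a_{-1}a$ is nonzero of weight 2. It lies in $X_{2\gamma}\otimes M(1,2\lambda)$, and $M(1,2\lambda)$ has lowest weight 1. Since $X_{2\gamma}\subseteq V$ and $V_1=0$, we have $\1\in X_{2\gamma}$. Then $2\lambda$ is a root of $E_1$, a contradiction.
\prend

We now turn to a Potts model $W\subseteq V$, with Virasoro element $v$. We denote the modes of $\omega-v$ by $L'_n$. The six irreducible $W$-modules $W^i$ have lowest weights $0$, $\frac25$, $\frac23$, $\frac23$, $\frac1{15}$, $\frac1{15}$ \cite{KMY}. By \cite{M2}, we have $V=\bigoplus W^i\otimes\Omega^i$, and $\tau_W$ acts on the $i$-th summand by a cube root of unity $\zeta_i$. Since $V_1=0$, all eigenvalues of $L'_0$ on the spaces $\Omega^i$ are at least $\frac43$, except for the vacuum. In particular $W=\ker L'_0$.

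\begin{lmm}\label{potts}
Let $g=\tau_W^{\pm1}$.\\
(1) $h(g)=\frac23$. The top of $V(g)$ is spanned by one vector $\psi$, and $L'_0\psi=L'_{-1}\psi=0$.\\
(2) Let $\psi'$ be the top vector of $V(g^{-1})$, and let $I$ be a $V^g$-intertwining operator from $V(g^{-1})\times V(g)$ to $V$. Then $I(\psi',z)\psi$ is a multiple of
$$z^{-4/3}\left(\1+\tfrac53z^2v+\cdots\right).$$
(3) The Potts automorphisms generate a finite group.
\end{lmm}

\pr
For (1) we separate the trace functions of $W$, as is done for the Ising model in \cite[\S2.5]{DJJR}. Let $Z_i(u,\tau)$, $u\in W$, be the trace functions of $W^i$, and let $S_{ij}$ be their $S$-matrix \cite{Z}. Let $\xi_i$ be the character of $\Omega^i$. The tops of the $W^i$ are inequivalent modules of the Zhu algebra. So the vectors $(Z_i(u,\tau))_i$ span $\C^6$ when ${\rm Im}\,\tau$ is large. Hence (\ref{mod}) for $x=1$ gives
$$\sum_iS_{ij}\,\xi_i(-1/\tau)=\xi_j(\tau).$$

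The $\zeta_i$ are the monodromy charges of a simple current $J$ of lowest weight $\frac23$, as one reads off from the fusion rules in \cite{M2}. Thus $\zeta_iS_{ij}=S_{i,J\times j}$. By (\ref{mod}) for $x=g$, the multiplicity space of $W^j$ in $V(g)$ has character $\xi_{J\times j}$, for one of the two choices of $J$. The vacuum gives one copy of the dual of $J$ on which $L'_0=0$. On everything else $L'_0\geq\frac43$. This proves (1), and it shows that $g\neq1$.

By (1), the coefficients of $I(\psi',z)\psi$ are killed by $L'_0$, so they lie in $W$. Applying $v_3$, we find the coefficient $\frac23/\frac25=\frac53$. This proves (2).

The eigenvalues of $v_1$ on $V_2$ lie in $\{2,0,\frac25,\frac23,\frac1{15}\}$, and 1 is not among them. Hence $v$ is an isolated solution of $u_1u=2u$ in $V_2$. There are finitely many isolated solutions, and $v$ determines $W$. So the Potts automorphisms form a finite normal set of elements of finite order, and (3) follows from Dietzmann's lemma.
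\prend

\section{Four-point functions}
Let $G$ be a finite subgroup of $\Aut(V)$. We quote three results.

First, $V^G$ is rational and $C_2$-cofinite. This is \cite{CM} for solvable $G$, which is enough for Theorem A, and \cite[Theorem 1.4]{R} in general.

Second, the modules $V(x)$, $x\in G$, form a tensor category ${\rm Vec}_G^\alpha$ for a 3-cocycle $\alpha$. The braided category of $V^G$-modules is its Drinfeld center, and the forgetful functor is induction to $V$ \cite{K,Mc,DNR}. Explicitly \cite{DPR}, a $V^G$-module $X$ corresponds to a graded space $\bigoplus_xX[x]$, where $\dim X[x]$ is the multiplicity of $X$ in $V(x)$. The group acts projectively by maps $y:X[x]\to X[yxy^{-1}]$. The multipliers and associators are products of values of $\alpha$, and the braiding sends $a\otimes b$ to $xb\otimes a$ for $a\in X[x]$. Up to a fixed sign, $\nu(x)$ is the class of $\alpha$ in $H^3(\langle x\rangle,\C^\times)=\frac1N\Z/\Z$.

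Third, products of intertwining operators of $V^G$ converge, and the associativity and braiding isomorphisms are given by their analytic continuation \cite{H}.

Take irreducible $V^G$-modules $X_1,\dots,X_4$ and lowest weight vectors $\psi_i\in X_i$ of weights $h_i$. For ${\bf x}=(x_1,\dots,x_4)$ with product 1, put $X[{\bf x}]=\bigotimes_iX_i[x_i]$. A morphism from the fusion product of the $X_i$ to $V^G$ is a $G$-invariant functional $\beta$ on $\bigoplus_{\bf x}X[{\bf x}]$. We call it a {\it block}. It determines a multivalued holomorphic function
$$F_\beta(z)=\langle\psi_4,I(\psi_3,1)I(\psi_2,z)\psi_1\rangle$$
on $\C\setminus\{0,1\}$, where the right side stands for a sum of products of intertwining operators. We say that $\beta$ is {\it supported on} ${\bf x}$ if it vanishes outside the conjugates of ${\bf x}$.

\begin{lmm}\label{local}
Let $\beta$ be supported on ${\bf x}$.\\
(1) The continuations of $F_\beta$ around $0$ and around $1$ are obtained by composing $\beta$ with the two double braidings. These change the support by the moves (\ref{moves}).\\
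(2) Near $0$, $1$ and $\infty$, the function $F_\beta$ is a convergent sum of multiples of
$$z^{h-h_1-h_2},\qquad(1-z)^{h-h_2-h_3},\qquad z^{-(h+h_2-h_4)},$$
where $h$ runs over the weights of $V(x_1x_2)$, $V(x_2x_3)$ and $V(x_1x_3)$, respectively. Here $\infty$ is approached through a suitable half plane.
\end{lmm}

\pr
(1) follows from the quoted results. For (2), fuse the two fields which approach each other, or at $\infty$ the fields $\psi_1$ and $\psi_3$. An irreducible intermediate module on which $\beta$ is nonzero has a nonzero component at the product of the two group elements. So it is a submodule of the corresponding twisted module, and an intermediate vector of weight $h$ contributes the stated power.
\prend

The opposite orientation convention replaces both moves by their inverses, which affects nothing below.

Suppose that $X_2=X_1'$ and $X_4=X_3'$. Then the coefficient of $z^{-2h_1}$ in $F_\beta$ is the value of $\beta$ on the product of the two coevaluation vectors, provided that the $\psi_i$ are chosen dual in pairs. A block supported on $(g,g^{-1},k,k^{-1})$ is obtained by fusing both pairs into $V$ and applying the invariant form. Let $g$ and $k$ be Potts automorphisms, let $\psi_1$ and $\psi_3$ be their top vectors, and let the leading coefficient be 1. Then Lemma \ref{potts}(2) gives
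\begin{equation}\label{vac}
F_\beta(z)=z^{-4/3}\left(1+\tfrac{25}9(v_g,v_k)z^2+\cdots\right).
\end{equation}

\section{Modular functions}
In this section $g$, $k$ and $gk$ are Potts automorphisms, $G=\langle g,k\rangle$ and $t=g^{-1}k$. The triangle group is $\Z[\zeta]\rtimes\langle g\rangle$. So $t$ generates an abelian normal subgroup $A=\Z[\zeta]t$, which we write additively and on which $g$ acts by $\zeta$. Each element of $gA$ is conjugate to $g$, $k$ or $(gk)^{-1}$, and hence is a Potts automorphism. We may therefore replace $t$ by any element of $A$.

Put $\theta=1-\zeta$. Let $n>1$ be the order of $t$, and let $m=m(t)$. We assume that
\begin{equation}\label{case}
3\nmid n,\qquad\mbox{or}\qquad n=9\mbox{ and }A\cong\Z[\zeta]/9.
\end{equation}
In both cases $\theta t$ has order $n$.

The group $H^3(\Z_n^2,\C^\times)=H^4(\Z_n^2,\Z)$ consists of the binary quadratic forms over $\Z_n$. Restriction to the subgroup generated by an element of order $n$ is evaluation at that element. The pull-back of $\alpha$ to $\Z[\zeta]/n$ is a $\zeta$-invariant form. Since $1+\zeta=-\zeta^2$, the parallelogram law gives the first of the formulas
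\begin{equation}\label{nu}
\nu(\theta t)=3\nu(t),\qquad\nu(jt)=j^2\nu(t),\qquad\nu(et)=e\nu(t).
\end{equation}
The other two are the restriction rules for cyclic groups, with $(j,n)=1$ and $e\mid n$. They also hold with $\theta t$ in place of $t$.

We write $f|\gamma$ for $f(\gamma\tau)$, and we put $\sigma=\sm0{-1}30$.

\begin{lmm}\label{family}
There are a power $M$ of $n$, divisible by $n^2$, and holomorphic functions $f_{c,d}$ on the upper half plane, for $c\in3\Z$ and $d\in1+3\Z$, with the following properties.\\
(1) $f_{c,d}$ depends only on $c/3$ and $d$ modulo $M$, and $f_{c,d}|\gamma=f_{(c,d)\gamma}$ for $\gamma\in\Gamma_1(3)$.\\
(2) The exponents of $q$ in $f_{c,d}$ are of the form $h-1+i$, where $h$ is a weight of $V(\frac c3\theta t)$ and $i\in\Z_{\geq0}$. The same holds for $f_{c,d}|\sigma$ with $V(dt)$.\\
(3) $f_d:=f_{0,d}$ depends only on $d$ modulo $n$. With $k_d=g\cdot(dt)$,
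$$f_d=q^{-1}+6+\left(2025(v_g,v_{k_d})-27\right)q+\cdots.$$
(4) If $3\nmid n$ and $M\mid d$, then $f_{c,d}|\sigma=q^{-1}+6+O(q)$.
\end{lmm}

\pr
Let $X_1$ and $X_3$ be the $V^G$-modules containing the tops of $V(g)$ and $V(k)$, and let $X_2=X_1'$, $X_4=X_3'$. Their nonzero graded pieces have dimension one. Put $G_M=(\Z[\zeta]/M)\rtimes\langle g\rangle$, which maps onto $G$.

We first show that $\alpha$ becomes trivial on $G_M$ for a large power $M$ of $n$. It is trivial on the subgroups generated by Potts automorphisms, because $h(g)=\frac23$. If $3\nmid n$, it is enough to note that inflation from $\Z[\zeta]/n$ to $\Z[\zeta]/n^2$ kills all quadratic forms. Let $n=9$. A lattice and its 3-adic completion have the same cohomology with 3-torsion coefficients. So by the Hochschild--Serre spectral sequence, the direct limit of the groups $H^3(G_M,\C^\times)$ is the 3-part of $H^3(\Z[\zeta]\rtimes\langle g\rangle,\Q/\Z)$. The triangle group acts on the plane, and the quotient is a sphere with three cone points. Hence this cohomology group is detected on the three stabilizers, and $\alpha$ is trivial on them.

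Now pull back $X_1$ and $X_3$ to the conjugacy classes of $g$ and $k$ in $G_M$, and trivialize $\alpha$. Each of them is then determined by a character of a centralizer. This centralizer is generated by $g$ or $k$ together with the center of $G_M$. The center is trivial if $3\nmid n$, and otherwise it dies after one more increase of $M$. The value of the character at $g$ or $k$ is the twist $e^{4\pi i/3}$. So both pull-backs are permutation modules multiplied by one and the same character of $G_M/(\Z[\zeta]/M)$.

We obtain a basis vector $e_{\bf x}$ of the line $X[{\bf x}]$ for each quadruple ${\bf x}$ in $G_M$ with entries in these classes and their inverses. The group $G_M$ permutes the $e_{\bf x}$. Each double braiding acts as the move (\ref{moves}) times a scalar, which is independent of ${\bf x}$ and is the same for both moves. Products of coevaluation vectors have all their nonzero coordinates equal to 1. Let $\beta_{\bf x}$ be the $G$-average of the functional dual to $e_{\bf x}$. If $x_1x_2=1$, then (\ref{vac}) holds for $\beta_{\bf x}$, so the scalar is $e^{-2\pi i/3}$. Hence the functions
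$$H_{\bf x}(z)=(z(1-z))^{1/3}F_{\beta_{\bf x}}(z)$$
are simply permuted by analytic continuation.

After conjugating by a translation we may assume $x_2=g^{-1}$. Then ${\bf x}$ is determined by the translations $s=x_1x_2$ and $u=x_2x_3$. The two moves are
$$(s,u)\mapsto(s,\ u+(1-\zeta^{-1})s),\qquad(s,u)\mapsto(s-\theta u,\ u).$$
For $(s,u)=(\frac c3\theta,d)$, they multiply $(c,d)$ on the right by $\sm1101$ and $\sm10{-3}1$. These matrices generate $\Gamma_1(3)$.

Put
$$y=\left(\eta(\tau)/\eta(3\tau)\right)^{12}=q^{-1}-12+54q-\cdots,\qquad z=27/(y+27).$$
Then $z$ identifies $X_0(3)$ with the sphere. It sends the cusps $\infty$ and $0$ to $0$ and $1$, and the elliptic point to $\infty$. We have $z|\sigma=1-z$, and the two generators are the loops around $0$ and $1$. Since $x_1x_3$ is the inverse of a Potts automorphism, Lemma \ref{local} shows that $H_{\bf x}$ is a power series in $z^{-1/3}$ near $\infty$. Therefore $f_{c,d}=27H_{\bf x}(z(\tau))$ is holomorphic on the upper half plane, and (1) and (2) follow.

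If $s=0$, then (\ref{vac}) gives
$$H_{\bf x}=z^{-1}-\tfrac13+\left(\tfrac{25}9(v_g,v_{k_d})-\tfrac19\right)z+\cdots.$$
This is (3), the block being the normalized block on the image of ${\bf x}$ in $G$.

If $u=0$, then $H_{\bf x}=\rho\left((1-z)^{-1}-\frac13+\cdots\right)$, because $V_1=0$. The constant $\rho$ does not depend on ${\bf x}$, by the property of the coevaluation vectors. When $3\nmid n$ we may take $s=u=0$. Then $H_{\bf x}=z^{-1}+\rho(1-z)^{-1}+a$ for a constant $a$. The constant terms at 0 and 1 give $\rho+a=-\frac13$ and $1+a=-\frac\rho3$. So $\rho=1$, which proves (4).
\prend

\begin{lmm}\label{phase}
Let $\gamma=\sm abcd\in\Gamma_1(3)$ with $3n\mid c$, and let $j\equiv1\pmod3$ be prime to $n$. Then $f_j|\gamma=\varepsilon f_{jd}$ for a root of unity $\varepsilon$, and $\varepsilon=1$ if and only if $3nm\mid c$.
\end{lmm}

\pr
The matrix $\gamma_0=\sm10{3n}1$ is an $n$-fold loop around the cusp 0. The exponents of $f_j|\sigma$ lie in $h(jt)+\frac1n\Z$. So by (\ref{nu}), $\gamma_0$ multiplies $f_j$ by a primitive $m$-th root of unity. Since $a$ is prime to $M$, we can write $\gamma=\gamma_0^l\gamma_1$ with $\gamma_1\in\Gamma_0(3M)$ and $al\equiv c/3n\pmod{M/n}$. Finally $f_j|\gamma_1=f_{jd}$ by Lemma \ref{family}.
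\prend

Let $F$ be the mean of the functions $f_j$ in Lemma \ref{phase}. It is a modular function for $\Gamma_0(3nm)$ with no poles in the upper half plane, and $F=q^{-1}+6+\cdots$.

If $3\nmid n$, we represent the Atkin--Lehner involution $w_3$ by $\gamma\sigma$, where $\gamma\in\Gamma_1(3)$ has $M\mid d$. By Lemma \ref{family}(4), $f_j|w_3=q^{-1}+6+\cdots$. Let $\gamma\in\Gamma_0(3)$ have lower left entry $c$, and put $e=(c,n)$. Then the expansions of $F|\gamma$ and $F|w_3\gamma$ are governed by the modules $V(x)$, where $x$ runs over generators of $\langle e\theta t\rangle$ and of $\langle et\rangle$, respectively. These elements have order $n/e$, and $m(x)=m/(m,e)$ by (\ref{nu}).

We put
$$\begin{array}{llll}
F^+=\frac12(F+F|w_3),&n^*=n,&C=X_0(3n)/w_3&\mbox{ if }3\nmid n,\\[1mm]
F^+=F,&n^*=27,&C=X_0(27)&\mbox{ if }n=9.
\end{array}$$

\section{Automorphisms}
We keep the notation of \S4. The facts (A1)--(A4) on modular curves are collected in the Appendix. We first treat $m>1$, and then $m=1$.

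\begin{lmm}\label{anom}
Let $n$ be a power of a prime $p$. If $C$ has positive genus, or if $n=2$, then $m=1$.
\end{lmm}

\pr
Suppose that $m>1$, and put
$$\Phi(\tau)=\frac1m\sum_{j=0}^{m-1}F^+\!\left(\frac{\tau+j}m\right).$$
Since $m$ is a power of $p$ and $p\mid n$, this operator lowers the level from $3nm$ to $3n$. It commutes with $w_3$ when $3\nmid n$. So $\Phi$ is a function on $C$, and $\Phi(\infty)=6$.

Let $\gamma\in SL_2(\Z)$ have first column $(a,c)$. If $3\nmid n$, it is enough to consider $3\mid c$. Write
$$\sm1j0m\gamma=\gamma'\sm{m/e}*0e,\qquad e=m/(a+jc,m).$$
The lower left entry of $\gamma'$ is $ec$. The $j$-th term of $\Phi|\gamma$ is obtained from $F^+|\gamma'$ by multiplying all exponents by $m/e^2$. The cusp $\gamma\infty$ of $X_0(3n)$ has width $n^*/(c^2,n^*)$.

If $p\mid c$, then $e=m$. By Lemma \ref{light}(1), the exponents of $F^+|\gamma'$ are at least $-(mc,n^*)/n^*$. So the order of $\Phi$ at the cusp is at least
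$$-\frac{(mc,n^*)}{m\,(c^2,n^*)}>-1,$$
and there is no pole.

If $p\nmid c$, we claim that the exponents of $F^+|\gamma'$ are at least $-e^2/(n^*m)$. For $3\nmid n$, the relevant elements $x$ have order $n/e$ and $m(x)=m/e$. For $n=9$ and $e>1$, they generate $\langle\frac e3\theta t\rangle$, so they have order $27/e$ and $m(x)=m/e$. For $n=9$ and $e=1$, they generate $\langle t\rangle$ and the exponents are divided by 3. In each case the claim follows from Lemma \ref{light}(1). Hence $\Phi$ has at most a simple pole at the unique such cusp of $C$, and no other pole.

Next we show that $\Phi$ is not constant. Take $c=3n/p$. Each $\gamma'$ has lower left entry $3nm/p$, with one exception when $n=p$. By Lemma \ref{phase}, the constant term of $F^+|\gamma'$ is then 6 times a mean of roots of unity different from 1. In the exceptional term, $\gamma'$ has lower left entry 3. The relevant twisted modules have no integral weight, so this constant term is 0. Thus the constant term of $\Phi|\gamma$ has real part less than 6.

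It follows that $\Phi$ has degree one, and so $C$ has genus zero.

Finally let $n=m=2$. By (A4), $\Phi=6+r\,T_2|w_2$ for some $r$, and therefore
$$\Phi|w_2=rq^{-1}+(6-6r)+\cdots.$$
One of the two terms of $\Phi|w_2$ vanishes at the cusp by Lemma \ref{light}(3). The other is $-\frac12(\pm q^{-1}+6+\cdots)$ by Lemma \ref{phase}. Hence $r=\pm\frac12$ and $6-6r=-3$, a contradiction.
\prend

Now let $m=1$ and $3\nmid n$. At a cusp of $X_0(3n)$ whose denominator has greatest common divisor $e$ with $n$, put $N=n/e$. The exponents of $F$ are at least $-1/N$, and the width in the same variable is $N/(e,N)$. So $F$ has poles only at the cusps $w_N\infty$ and $w_{3N}\infty$, where $N$ is an exact divisor of $n$, and these poles are simple. Write
$$F|w_n=rq^{-1}+b+\cdots,\qquad F|w_{3n}=r'q^{-1}+b'+\cdots.$$
A pole comes from a weight less than 1, and a constant term comes from weight 1. So Lemma \ref{light}(2) gives
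\begin{equation}\label{rb}
rb=r'b'=0.
\end{equation}
If $\langle t\rangle$ and $\langle\theta t\rangle$ are conjugate, it gives more:
\begin{equation}\label{rb2}
r=r'=0\qquad\mbox{or}\qquad b=b'=0.
\end{equation}

Suppose that $n$ is a prime power. The trace $\tilde F$ of $F$ to $X_0(n)$ is $F+3(F|w_3)|U_3$, where $U_3$ sends $\sum a_iq^i$ to $\sum a_{3i}q^i$. It has poles only at $\infty$ and $0$, and
\begin{equation}\label{trace}
\tilde F=q^{-1}+24+\cdots,\qquad\tilde F|w_n=rq^{-1}+(b+3b')+\cdots.
\end{equation}
The trace of $F|w_3$ has the same form, with $(r,b)$ and $(r',b')$ interchanged. If $X_0(n)$ is one of the curves in (A2), then $\tilde F=P_n+24+\kappa+rP_n|w_n$. Hence
\begin{equation}\label{eis}
24+\kappa-\kappa r=b+3b',\qquad24+\kappa-\kappa r'=b'+3b.
\end{equation}

\begin{lmm}\label{excl}
Under the assumption (\ref{case}), $n$ is not a prime greater than $3$ and different from $7$. Moreover $n\neq8,9,49$.
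\end{lmm}

\pr
In all these cases $C$ has positive genus, by (A1) and (A3). So $m=1$ by Lemma \ref{anom}.

Let $n=49$, or let $n\geq11$ be a prime other than 13. Take $\phi$ as in (A1). The residues of $\tilde F\phi\,d\tau$ have sum zero, so $r=1$. Likewise $r'=1$. Then $b=b'=0$ by (\ref{rb}). By (\ref{trace}), $\tilde F-\tilde F|w_n$ has no poles and equals 24. This is impossible, since $w_n$ changes its sign.

Let $n=5$, $8$ or $13$. The residue theorem for $F$ and the form of level $3n$ in (A3) gives $r+r'=2$. On the other hand, (\ref{rb}) and (\ref{eis}) have only the solutions
$$(r,r')=(0,0),\ (R,R),\ (-2R,0),\ (0,-2R),\qquad R=1+24/\kappa.$$
None of them has sum 2.

Let $n=9$. The cusps of $X_0(27)$ with denominator 3 have width 3, and the exponents of $F$ there are at least $-\frac19$. Those with denominator 9 have width 1, and the exponents are at least $-\frac13$. So $F$ has poles only at $\infty$ and $0$. We have $F|w_{27}=rq^{-1}+b+\cdots$, and $rb=0$ by Lemma \ref{light}(2). The residue theorem and (A1) give $r=1$. Then $F-F|w_{27}$ is constant, hence zero, and $b=6$. This is a contradiction.
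\prend

\begin{lmm}\label{fourteen}
$A$ has no element of order $14$.
\end{lmm}

\pr
Suppose that it has one. Since $\zeta$ is diagonalizable modulo 7, we may assume that $t=t_2+t_7$, where $t_p$ has order $p$ and $\zeta t_7=jt_7$ with $j=2$ or $4$. Then $\nu(t_7)=j^2\nu(t_7)$, so $\nu(t_7)=0$. Also $\nu(t_2)=0$ by Lemma \ref{anom}. Hence $m=1$. The element $\theta t=\zeta^2t_2+(1-j)t_7$ generates a conjugate of $\langle t\rangle$, so (\ref{rb2}) applies.

Write $F^+|w_N=r_Nq^{-1}+b_N+\cdots$ for $N\mid14$. Then $r_1=1$ and $b_1=6$. Apply the residue theorem to the form of level 42 in (A3), and to $\phi+\phi|w_3$ for the form $\phi$ of level 14. We get
$$1-r_2+r_7-r_{14}=0,\qquad1+r_2-r_7-r_{14}=0.$$
So $r_{14}=1$ and $r_2=r_7$. Then $F^+-F^+|w_{14}$ has no poles, hence is zero, and $b_{14}=6$. But $r_{14}\neq0$ forces $b_{14}=0$ by (\ref{rb2}).
\prend

\noindent{\bf Theorem A}\qquad
{\it Assume that $g$, $k$ and $gk$ are Potts automorphisms of $V$. Then the order of $g^{-1}k$ divides $36$ or $63$.

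In particular, if a Potts automorphism normalizes a finite subgroup $K$ of $\Aut(V)$ and fixes no nontrivial element of $K$, then every element of $K$ has order $1$, $2$, $4$ or $7$. All these orders occur for $V=V^\natural$.}

\pr
By Lemmas \ref{excl} and \ref{fourteen}, $A$ has no element of order 8, 14 or 49, and no element of prime order other than 2, 3 and 7. The 3-part of $A$ is of the form $\Z[\zeta]/\theta^a$. If $a\geq4$, it contains a submodule isomorphic to $\Z[\zeta]/9$, contrary to Lemma \ref{excl}. So $A$ has no element of order 27, and the first statement follows.

Let $g$ act on $K$ without fixed points. Then $|K|$ is prime to 3, and all elements of the cosets $g^{\pm1}K$ are conjugate to $g^{\pm1}$. For $t\in K$ we apply the first statement to $k=gt$.

The 3A elements of the monster are Potts automorphisms of $V^\natural$ \cite{M2}. In the subgroup $A_{12}$ of the monster, the elements of cycle types $3$, $3^2$ and $3^4$ belong to the class 3A \cite{N1}. They act without fixed points in the subgroups $A_4$, $7{:}3$ and $4^2{:}3$, which have degrees 4, 7 and 12, respectively.
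\prend

We next derive Table A. Let $G=A_4$ or $7{:}3$, so that $n=2$ or $7$. Then $m=1$, as in the proof of Lemma \ref{fourteen}, and all nontrivial elements of $A$ are conjugate to $t^{\pm1}$. If $h(t)\geq1$, then $r=r'=0$. If $h(t)<1$, then $h(t)=1-\frac1n$ and $b=b'=0$, so (\ref{eis}) gives $r=r'=n$. By (A4), $F$ differs from $T_n+rT_n|w_n$ by a constant. Hence its coefficient of $q$ is
$$15+64r\quad(n=2),\qquad-1+7r\quad(n=7).$$
The pairs $(g,k_j)$ are all conjugate up to interchanging the two members. So this coefficient equals $2025(v_g,v_k)-27$ by Lemma \ref{family}(3). The four values $143$, $15$, $48$, $-1$ give the table.

\begin{cry}
Let $g$ be a Potts automorphism which normalizes a finite subgroup $K$ of $\Aut(V)$.\\
(1) If $K$ is abelian, then the exponent of $[K,g]$ divides $36$ or $63$.\\
(2) If $K$ is a $p$-group with $p\equiv1\pmod3$ and $p\neq7$, then $g$ centralizes $K$.
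\end{cry}

\pr
In (1), the elements of $g^{\pm1}[K,g]$ are conjugate to $g^{\pm1}$, so Theorem A applies. In (2), $g$ is diagonalizable on the Frattini quotient. Hence a noncyclic $K$ is generated by proper $g$-invariant subgroups. So a minimal counterexample is cyclic, contrary to (1).
\prend

\noindent{\bf Theorem B}\qquad
{\it If $g,k\in\Aut(V)$ generate a finite group, then the mean of
$$h(x_1x_2)+h(x_2x_3)+h(x_1x_3)$$
over ${\cal O}(g,k)$ is at most $2h(g)+2h(k)$. If $g$ and $k$ are any two Potts automorphisms, then the mean of the reciprocal orders of these three products is at least $\frac19$.}

\pr
Let $G=\langle g,k\rangle$. Take irreducible $V^G$-modules $X_1\subseteq V(g)$ and $X_3\subseteq V(k)$ of lowest weights $h(g)$ and $h(k)$, and put $X_2=X_1'$, $X_4=X_3'$. Choose a decomposable functional on $X[(g,g^{-1},k,k^{-1})]$ which is nonzero on the product of the coevaluation vectors. Let $\beta$ be its $G$-average. Then $F_\beta\neq0$.

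Up to a scalar, a braid replaces the four factors of a decomposable functional by translates under $G$. So the line $\C\beta$ has a finite orbit, which maps onto ${\cal O}(g,k)$ with fibers of equal size. This orbit defines a finite covering $Y$ of $\C\setminus\{0,1\}$, on which $dF_\beta/F_\beta$ is single-valued. By Lemma \ref{local}, this differential is meromorphic on the compactification of $Y$.

Its residues on $Y$ are nonnegative. Its residue at a puncture is the ramification index times the leading exponent of $F_\beta$. By Lemma \ref{local}, the leading exponents of a branch at $0$, $1$ and $\infty$ are at least
$$h(x_1x_2)-h_1-h_2,\qquad h(x_2x_3)-h_2-h_3,\qquad h(x_1x_3)+h_2-h_4.$$
All the residues have sum zero. Hence the sum of these three numbers has mean at most 0, which is the first statement.

For Potts automorphisms, $G$ is finite and $2h(g)+2h(k)=\frac83$ by Lemma \ref{potts}. The second statement now follows from Lemma \ref{light}(1).
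\prend

\noindent{\bf Remark}\qquad
The involution of an Ising model has $h=\frac12$, by the argument of Lemma \ref{potts}. Suppose that the product of two such involutions has finite order $n$. The three products in Theorem B, taken together, are distributed like the first coordinate of a primitive vector of $\Z_n^2$. Their mean reciprocal order is a multiplicative function $\epsilon(n)$, with
$$\epsilon(p^a)=\frac{2+(a-1)(1-1/p)}{p^{a-1}(p+1)}.$$
Theorem B gives $\epsilon(n)\geq\frac13$, which holds exactly for $n\leq6$. So Sakuma's bound \cite{S} is the case of order 2 of the same inequality.

\section{Appendix}
\subsection{The modular forms which are used}
The following facts are classical, see \cite{AL,CN,Cr}. All cusp forms have weight 2.\\

\noindent(A1) Let $n$ be $27$, $49$, or a prime at least 11 and different from 13. Then $X_0(n)$ has positive genus, and its cusp forms are spanned by newforms. Since $w_n$ has a fixed point, there is a newform $\phi=q+\cdots$ with $\phi|w_n=-\phi$. If $3\nmid n$, then $\phi+\phi|w_3$ is a nonzero differential on $X_0(3n)/w_3$.\\

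\noindent(A2) For $n=2,5,7,13$ put $P_n=(\eta(\tau)/\eta(n\tau))^{24/(n-1)}$, and put
$$P_8=\eta(\tau)^4\eta(4\tau)^2/\eta(2\tau)^2\eta(8\tau)^4.$$
Then $P_n=q^{-1}-\kappa+\cdots$ has degree one on $X_0(n)$, and $P_n|w_n$ is a multiple of $1/P_n$. Here $\kappa=24,6,4,2,4$ for $n=2,5,7,13,8$.\\

\noindent(A3) There are newforms with the following Atkin--Lehner eigenvalues.

\begin{center}
{Table B}
\end{center}
$$\begin{array}{|c||l|}
\hline
\mbox{level}&\mbox{eigenvalues}\\ \hline\hline
14&w_2=1,\ w_7=-1\\ \hline
15&w_3=1,\ w_5=-1\\ \hline
24&w_3=1,\ w_8=-1\\ \hline
39&w_3=1,\ w_{13}=-1\\ \hline
42&w_2=-1,\ w_3=1,\ w_7=1\\ \hline
\end{array}$$

\noindent(A4) For $n=2,7$, the function
$$T_n=\left(\frac{\eta(\tau)\eta(3\tau)}{\eta(n\tau)\eta(3n\tau)}\right)^{6/(n-1)}$$
has degree one on $X_0(3n)/w_3$. We have
$$\begin{array}{ll}
T_2=q^{-1}-6+15q+\cdots,&T_2|w_2=64/T_2,\\
T_7=q^{-1}-1-q+\cdots,&T_7|w_7=7/T_7.
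\end{array}$$

\end{document}
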